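\documentclass[10pt,fleqn]{article}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\hMod}{\widehat{\mathrm{Mod}}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\dS}{\mathring{S}}
\newcommand{\dN}{\mathring{N}}
\newcommand{\dpi}{\mathring{\pi}}
\newcommand{\hpi}{\widehat{\pi}}
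\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{\textbf{Congruence kernels of nonorientable surfaces and real curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $N$ be a nonorientable surface of finite type and negative Euler characteristic.
We prove that its mapping class group has the congruence subgroup property when the genus is at most three.
In every genus, we show that the congruence kernel
\[
\ker\Big(\widehat{\Mod(N)} \to \Out\big(\widehat{\pi_1(N)}\big)\Big)
\]
is independent of the number of punctures, the closed surface included.
We deduce the congruence subgroup property for the modular group of every real algebraic curve of genus $g \geq 2$ with at least $g-2$ ovals.
\end{abstract}

\section{Introduction}

Let $S$ be a \textit{surface}, by which we mean a closed connected $2$--manifold with finitely many points deleted, such that $\chi(S)<0$.
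It need not be orientable.
The mapping class group $\Mod(S)=\pi_0\big(\Homeo(S)\big)$ embeds in the outer automorphism group of $\pi=\pi_1(S)$, see \cite{Epstein}.
A subgroup of $\Mod(S)$ is a \textit{congruence subgroup} if it contains the kernel of
\[
\Mod(S)\to\Out(\pi/C)
\]
for some characteristic subgroup $C$ of finite index in $\pi$.
The \textit{congruence subgroup property} is the assertion that there are no other subgroups of finite index.
With hats denoting profinite completions, it holds exactly when the \textit{congruence kernel}
\[
\bK(S)=\ker\big(\hMod(S)\to\Out(\hpi)\big)
\]
is trivial.

For orientable surfaces, the question of whether $\bK(S)$ is trivial is due to Ivanov \cite{Ivanov}.
It was answered affirmatively by Diaz, Donagi, and Harbater \cite{DDH} in genus zero, by Asada \cite{Asada} in genus one, and by Boggi \cite{BoggiOpen,BoggiTopologies} in genus two.
The property has also been established for various subgroups of orientable mapping class groups, by Boggi \cite{BoggiSymmetric} and Klukowski \cite{Klukowski}.
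These results concern homeomorphisms that preserve an orientation, and we know of no earlier treatment of the problem for nonorientable surfaces.

The \textit{genus} of a nonorientable surface is its number of crosscaps.
Our main theorem, proven in Section \ref{Section:Three}, covers every nonorientable surface whose orientation cover has genus at most two.

\begin{theo}
Let $N$ be a nonorientable surface of genus at most three, with any number of punctures.
Then $\Mod(N)$ has the congruence subgroup property.
\end{theo}

\noindent
Lifting to the orientation cover embeds $\Mod(N)$ in a group known to have the property.
This does not suffice, as a subgroup of infinite index need not inherit its full profinite topology from the ambient group.
We work instead on $N$ itself and reduce to Asada's theorem on $\Out(F_2)$.

Write $\dS$ for $S$ with one more point deleted.
For orientable $S$, the kernels $\bK(\dS)$ and $\bK(S)$ are isomorphic.
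This is due to Matsumoto \cite{Matsumoto} when $S$ has a puncture, with a second proof by Kent \cite{Kent}, and to Boggi \cite{BoggiTopologies} and Hoshi and Mochizuki \cite{HoshiMochizuki} when $S$ is closed.
In Sections \ref{Section:Puncture} and \ref{Section:Closed} we remove the hypothesis of orientability.

\begin{theo}
For every nonorientable surface $N$, closed or not, $\bK(\dN)\cong\bK(N)$.
So the congruence kernel of a nonorientable surface is determined by its genus.
\end{theo}

\noindent
In the punctured case we follow Asada and Kent: the kernel commutes with point pushing, and it can be supported away from a disk containing the new puncture and an old one.
A closed surface has no old puncture.
There we compare the kernel with that of the orientation cover.
The discrepancy is a profinite braid on two strands that commutes with the covering involution, and we show that it is trivial by computing the centralizer of this involution.

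\begin{center}
. \quad . \quad .
\end{center}

\noindent
A \textit{real curve} is a closed Riemann surface $X$ with an antiholomorphic involution $\iota$.
The fixed set of $\iota$ is a union of circles, the \textit{ovals}, and the curve is \textit{dividing} if the ovals separate $X$.
If $X$ has genus $g \geq 2$ and there are $s$ ovals, then the \textit{deficiency} $r=g+1-s$ is nonnegative, by Harnack's inequality.
The \textit{modular group} $\Mod(X,\iota)$ is the group of components of the group of orientation preserving homeomorphisms of $X$ that commute with $\iota$.
It is the orbifold fundamental group of the moduli space of real curves of the given topological type, see \cite{Natanzon}.
Its congruence kernel is the kernel of the monodromy representation on the complex curve:
\[
\bK(X,\iota)=\ker\Big(\hMod(X,\iota)\to\Out\big(\widehat{\pi_1(X)}\big)\Big).
\]
We prove the following in Section \ref{Section:Real}.

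\begin{theo}
The group $\bK(X,\iota)$ depends only on the deficiency $r$ and on whether the curve is dividing.
It is trivial if $r\leq 3$, and also if the curve is dividing and $r=4$.
\end{theo}

\begin{cor}
The congruence subgroup property holds for every real curve of genus two, and for every real curve of genus three that has a real point.
\end{cor}

We do not decide the problem for nonorientable surfaces of genus four or more.
The first open case is equivalent to that of real curves of genus three without real points.

\section{Centralizers}\label{Section:Centralizers}

A bar denotes closure in a profinite group, and a \textit{surface group} is the fundamental group of a surface in the sense above.

A group $G$ is \textit{good} if $G\to\widehat G$ induces isomorphisms on cohomology with coefficients in every finite module.
Surface groups are good, an extension of a surface group by a surface group is good, and goodness passes between a group and its subgroups of finite index.
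See Section I.2.6 of \cite{Serre} and Section 3 of \cite{GJZ}.
In particular, the completion of a surface group has finite cohomological dimension, and so is torsion--free.

\begin{lemma}\label{slim}
Let $\pi$ be a surface group and $U$ an open normal subgroup of $\hpi$.
Then $U$ has trivial centralizer in $\hpi$, and an automorphism of $\hpi$ that is the identity on $U$ is the identity.
\end{lemma}

\begin{proof}
Let $z$ centralize $U$.
Then $z$ is central in the open subgroup $V=U\langle z\rangle$.
This group has a subgroup $V^+$ of index at most two that is the completion of an orientable surface group.
The center of $V^+$ is trivial \cite{Anderson,Nakamura}.
So $z^2=1$, and hence $z=1$.

If $\varphi$ is the identity on $U$, then $w^{-1}\varphi(w)$ centralizes $U$ for each $w$ in $\hpi$.
\end{proof}

An element of a group is \textit{conjugacy distinguished} if its conjugacy class is closed in the profinite topology.
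The next lemma is due to Minasyan \cite{Minasyan}, and we include its short proof.

\begin{lemma}\label{dense}
Let $G$ be residually finite.
Suppose that $g$ is conjugacy distinguished in every finite index subgroup of $G$ that contains it.
Then the centralizer of $g$ in $\widehat G$ is the closure of its centralizer in $G$.
\end{lemma}

\begin{proof}
Let $z$ in $\widehat G$ commute with $g$, and let $H$ be a normal subgroup of finite index in $G$.
Write $z=ah$ with $a$ in $G$ and $h$ in $\overline H$.
Then $a^{-1}ga=hgh^{-1}$ is an element of $H\langle g\rangle$ lying in the closure of the conjugacy class of $g$ in that group.
So $a^{-1}ga=mgm^{-1}$ for some $m$ in $H$.
Now $am$ commutes with $g$ and lies in $z\overline H$.
\end{proof}

The following two theorems supply the hypothesis.

\begin{theorem}[see Martino \cite{Martino}]\label{conjsep}
Every element of a surface group, orientable or not, is conjugacy distinguished. \qed
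\end{theorem}

\begin{theorem}[Minasyan--Zalesskii, Section 3 of \cite{MZ}]\label{primeorder}
In a residually finite good group of finite virtual cohomological dimension, every element of prime order is conjugacy distinguished. \qed
\end{theorem}

Centralizers of nontrivial elements of surface groups are cyclic, so Lemma \ref{dense} and Theorem \ref{conjsep} have the following consequence.

\begin{corollary}\label{cyclic}
Let $u$ be a nontrivial element of a surface group $\pi$ that is not a proper power.
Then the centralizer of $u$ in $\hpi$ is $\overline{\langle u\rangle}$. \qed
\end{corollary}

\section{Moving the kernel off a disk}\label{Section:Disk}

\begin{lemma}\label{peripheral}
Let $\Gamma$ be the subgroup of $\Mod(S)$ that fixes every puncture and preserves the local orientations at each.
Then $\bK(S)\subset\overline\Gamma$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be simple loops around the punctures.
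The $2n$ elements $u_i^{\pm1}$ are pairwise nonconjugate in $\pi$, and so also in $\hpi$, by Theorem \ref{conjsep}.
The group $\Mod(S)$ permutes their conjugacy classes, and the kernel of this action is $\Gamma$.
So $\hMod(S)$ permutes their conjugacy classes in $\hpi$ with kernel $\overline\Gamma$.
Elements of $\bK(S)$ fix every conjugacy class.
\end{proof}

Suppose that $S$ is orientable.
If it has a puncture, the lemma shows that $\bK(S)$ lies in the closure of the orientation preserving subgroup.
If it is closed, the intersection form on $\rmH_1(S;\FF_3)$ shows the same.
So our $\bK(S)$ is the usual congruence kernel, even though we allow homeomorphisms to reverse orientation.

Let $p$ be a puncture of $S$ and let $D$ be a closed punctured disk around $p$.
Place the basepoint $z$ on $\partial D$, and let $u$ be the class of $\partial D$ in $\pi=\pi_1(S,z)$.
Let $B(S,D)$ be the group of homeomorphisms of $S$ that are the identity on $D$, up to isotopy relative to $D$.
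It maps to $\Mod(S)$, and it acts on $\pi$ by automorphisms that fix $u$.

\begin{lemma}\label{lift}
Every element of $\bK(S)$ is the image of an element of $\widehat{B(S,D)}$ that acts as the identity on $\hpi$.
\end{lemma}

\begin{proof}
Let $k$ lie in $\bK(S)$.
The image of $B(S,D)$ contains $\Gamma$, so $k$ has a preimage $b$ in $\widehat{B(S,D)}$, by Lemma \ref{peripheral}.
Then $b$ acts on $\hpi$ as conjugation by an element commuting with $u$.
Since $\chi(S)<0$, the element $u$ is not a proper power.
So the conjugating element is $u^\lambda$ for some $\lambda$ in $\widehat\ZZ$, by Corollary \ref{cyclic}.

Let $T$ in $B(S,D)$ be the Dehn twist in a curve parallel to $\partial D$, with its direction chosen so that it acts as conjugation by $u$.
This twist is trivial in $\Mod(S)$, and $T^{-\lambda}b$ is the desired element.
\end{proof}

\section{Adding a puncture}\label{Section:Puncture}

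Let $x$ be a point of $S$, let $\dS=S-\{x\}$, and let $\dpi=\pi_1(\dS)$.
Let $\Mod(S,x)$ be the finite index subgroup of $\Mod(\dS)$ that fixes the puncture $x$.
Its completion contains $\bK(\dS)$, by Lemma \ref{peripheral}.
The group $\Mod(S,x)$ embeds in the automorphism group of $\pi=\pi_1(S,x)$, and there is the Birman exact sequence
\[
1\longrightarrow\pi\longrightarrow\Mod(S,x)\longrightarrow\Mod(S)\longrightarrow1,
\]
in which $\pi$ is the group of inner automorphisms.
See \cite{Birman}, and \cite{Korkmaz} for the nonorientable case.
Completion is right exact, and $\hpi$ acts faithfully on itself by Lemma \ref{slim}, so we have an exact sequence
\begin{equation}\label{profiniteBirman}
1\longrightarrow\hpi\longrightarrow\hMod(S,x)\longrightarrow\hMod(S)\longrightarrow1.
\end{equation}
Let
\[
\bC(S,x)=\ker\big(\hMod(S,x)\to\Aut(\hpi)\big)
\]
be the centralizer of $\hpi$.
Each element of $\bK(S)$ has exactly one preimage that acts as the identity on $\hpi$.
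So forgetting $x$ is an isomorphism
\begin{equation}\label{CisK}
\bC(S,x)\cong\bK(S).
\end{equation}

\begin{theorem}\label{puncture}
For every surface $S$ we have $\bK(\dS)\subset\bC(S,x)$, with equality if $S$ has a puncture.
So $\bK(\dS)\to\bK(S)$ is always injective, and it is an isomorphism if $S$ has a puncture.
\end{theorem}

\noindent
For orientable surfaces, the first half of the argument is in the proof of Theorem 1 of \cite{Asada}.
The second half uses mapping classes supported outside a pair of pants, as in \cite{Kent}.

\begin{proof}
Let $E$ be a small closed disk around $x$, and let $z$ be a point of $\partial E$.
Identify $\pi$ with $\pi_1(S,z)$ by means of a path in $E$.
The surjection $\pi_1(\dS,z)\to\pi$ is equivariant for the homomorphism
\[
B\big(\dS,E-\{x\}\big)\to\Mod(S,x).
\]
By Lemma \ref{lift} applied to $\dS$, an element of $\bK(\dS)$ has a preimage that acts as the identity on $\widehat{\dpi}$.
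So it acts as the identity on $\hpi$, and $\bK(\dS)\subset\bC(S,x)$.

Now suppose that $S$ has a puncture.
Choose $D$ and $z$ as in Section \ref{Section:Disk}, with $x$ in the interior of $D$.
The map from $B(S,D)$ to $\Mod(S)$ then factors through $\Mod(S,x)$.
We have
\[
\pi_1(\dS,z)=\pi_1(S-\mathrm{int}\,D,\,z)*\langle v\rangle\cong\pi*\langle v\rangle,
\]
where $v$ is a simple loop in $D$ around $x$.
The group $B(S,D)$ acts on the first factor as it does on $\pi$, and it fixes $v$.
Given $k$ in $\bK(S)$, let $b$ be the preimage provided by Lemma \ref{lift}.
Then $b$ fixes a dense subgroup of $\widehat{\dpi}$ pointwise.
So its image in $\hMod(S,x)$ is an element of $\bK(\dS)$ that maps to $k$.
Equality now follows from \eqref{CisK}.
\end{proof}

\section{At most three crosscaps}\label{Section:Three}

\begin{theorem}\label{main}
If $N$ is a nonorientable surface of genus at most three, then $\bK(N)=1$.
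\end{theorem}

We need two known results.
Let $F_2$ be the free group of rank two, and identify $\Out(F_2)$ with $\GL_2(\ZZ)$ by its action on the abelianization.

\begin{theorem}[Asada \cite{Asada}, see also \cite{BER}]\label{asada}
The map $\widehat{\Out(F_2)}\to\Out(\widehat{F_2})$ is injective. \qed
\end{theorem}

\begin{theorem}[Birman--Chillingworth \cite{BC}]\label{genusthree}
If $N$ is closed and nonorientable of genus three, then the action on $\rmH_1(N;\ZZ)/\mathrm{torsion}$ is an isomorphism $\Mod(N)\cong\GL_2(\ZZ)$. \qed
\end{theorem}

We also use the fact that finitely generated subgroups of virtually free groups and of surface groups are closed in the profinite topology \cite{Hall,Scott}.
If $H$ is such a subgroup of such a group $G$, then so is every subgroup of finite index in $H$.
It follows that $\widehat H\to\widehat G$ is injective.

\begin{lemma}\label{ranktwo}
If $N$ is a twice--punctured projective plane or a once--punctured Klein bottle, then $\bK(N)=1$.
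\end{lemma}

\begin{proof}
Here $\pi\cong F_2$.
The group $\Mod(N)$ is finitely generated \cite{Korkmaz} and lies in the virtually free group $\Out(F_2)$.
So $\hMod(N)$ injects into $\widehat{\Out(F_2)}$, and Theorem \ref{asada} applies.
\end{proof}

\begin{lemma}\label{closedthree}
If $N$ is closed and nonorientable of genus three, then $\bK(N)=1$.
\end{lemma}

\begin{proof}
Write $N$ as the union of a one--holed torus $Y$ and a M\"obius band, and place the basepoint on their common boundary.
Then
\[
\pi=\big\langle a,b,c \ \big|\ [a,b]=c^2\big\rangle=F*_{\langle c^2\rangle}\langle c\rangle,
\]
where $F=\langle a,b\rangle=\pi_1(Y)$ and $c$ generates the fundamental group of the band.

Let $B$ be the group of homeomorphisms of $N$ that are the identity on the band, up to isotopy relative to the band.
It acts on $\pi$, preserving $F$ and fixing $c$.
The classes of $a$ and $b$ form a basis of $\rmH_1(N;\ZZ)/\mathrm{torsion}$.
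So Theorem \ref{genusthree} identifies the map $B\to\Mod(N)$ with the map $B\to\Out(F)$, whose image is $\SL_2(\ZZ)$.

Let $k$ lie in $\bK(N)$.
It acts trivially on $\rmH_1(N;\FF_3)=\FF_3^2$, so it lies in the closure of $\SL_2(\ZZ)$ and has a preimage $\beta$ in $\widehat B$.
Then $\beta$ acts on $\hpi$ as conjugation by an element $w$ that commutes with $c$.
The element $c$ is not a proper power, and so $w$ lies in $\overline{\langle c\rangle}$, by Corollary \ref{cyclic}.

The Dehn twist in $\partial Y$ is trivial in $\Mod(N)$ and acts on $\pi$ as conjugation by $c^{\pm2}$.
After multiplying $\beta$ by a profinite power of this twist, we may assume that $w=1$ or $w=c$.
Suppose that $w=c$.
Since $\beta$ preserves $\overline F$, the element $cac^{-1}$ lies in $\overline F\cap\pi=F$.
This is absurd, as $cac^{-1}$ is a reduced word of length three in the amalgam.

So $\beta$ acts as the identity on $\overline F\cong\widehat F$.
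By Theorem \ref{asada}, its image in $\widehat{\Out(F)}$ is trivial.
This image is $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The surface $N$ is obtained by deleting points from one of the three surfaces in Lemmata \ref{ranktwo} and \ref{closedthree}.
By Theorem \ref{puncture}, its congruence kernel injects into the congruence kernel of that surface.
\end{proof}

\section{Kernels of closed surfaces}\label{Section:Closed}

This section is devoted to the following theorem.

\begin{theorem}\label{independence}
For every nonorientable surface $N$ we have $\bK(\dN)=\bC(N,x)$.
So forgetting $x$ is an isomorphism $\bK(\dN)\cong\bK(N)$.
\end{theorem}

We make use of the orientable case.

\begin{theorem}[Boggi \cite{BoggiTopologies}, Hoshi--Mochizuki \cite{HoshiMochizuki}]\label{orientable}
If $S$ is closed and orientable, then forgetting $x$ is an isomorphism $\bK(\dS)\cong\bK(S)$. \qed
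\end{theorem}

\noindent
By \eqref{CisK} and Theorem \ref{puncture}, this says that $\bK(\dS)=\bC(S,x)$.

By Theorem \ref{puncture}, we may assume that $N$ is closed.
Let $S\to N$ be the orientation cover and $\iota$ its covering involution.
Let $x_1$ and $x_2$ be the preimages of $x$, and put
\[
\pi=\pi_1(N,x),\qquad \pi^+=\pi_1(S,x_1),\qquad \dpi=\pi_1(\dN),\qquad \Sigma=S-\{x_1,x_2\}.
\]
We regard $\iota$ as an element of $\Mod(\Sigma)$.
Let $\Mod(S,x_1,x_2)$ be the subgroup of $\Mod(\Sigma)$ that fixes both punctures.
There are homomorphisms
\[
\Mod(N,x)\xrightarrow{\ L\ }\Mod(S,x_1,x_2)\xrightarrow{\ \Phi\ }\Mod(S,x_1),
\]
where $L$ takes a homeomorphism to its lift that fixes $x_1$, and $\Phi$ forgets $x_2$.
We use the same letters for their extensions to the completions.
The image of $L$ commutes with $\iota$, and the automorphism $\Phi L(f)$ of $\pi^+$ is the restriction of the automorphism $f$ of $\pi$.
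In particular, $\Phi L$ is the identity on the point--pushing subgroup $\pi^+$.

Let $P$ be the kernel of $\Mod(S,x_1,x_2)\to\Mod(S)$.
This is the pure braid group of $S$ on two strands.
It is normal in $\Mod(\Sigma)$, it contains $L(\pi^+)$, and it fits into an exact sequence
\begin{equation}\label{braids}
1\longrightarrow\pi_1\big(S-\{x_1\}\big)\longrightarrow P\xrightarrow{\ \Phi\ }\pi^+\longrightarrow1.
\end{equation}

\begin{lemma}\label{discretecentralizer}
The centralizer of $\iota$ in $P$ is $L(\pi^+)$.
\end{lemma}

\begin{proof}
Let $f$ in $P$ commute with $\iota$, and let $\varphi$ be an automorphism of $\pi_1(\Sigma)$ that represents it.
Conjugation embeds $\dpi$ in $\Aut(\pi_1(\Sigma))$ as the preimage of $\langle\iota\rangle$.
So $\varphi$ normalizes $\dpi$, and hence extends to an automorphism of $\dpi$.
The extension permutes the peripheral subgroups of $\dpi$, as these are the peripheral subgroups of $\pi_1(\Sigma)$.
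By the Dehn--Nielsen theorem, see Chapter 5 of \cite{ZVC}, it is induced by an element $h$ of $\Mod(\dN)=\Mod(N,x)$.
So $f$ is one of the two lifts of $h$.
Since it fixes $x_1$, we have $f=L(h)$.

Let $\alpha=\Phi(f)$, an element of $\pi^+$.
Then $h\alpha^{-1}$ acts as the identity on $\pi^+$, and so on $\pi$, by Lemma \ref{slim}.
So $h=\alpha$.
\end{proof}

\begin{lemma}\label{profinitecentralizer}
Let $\theta$ be an element of $\overline P\subset\hMod(\Sigma)$ that commutes with $\iota$.
If $\Phi(\theta)=1$, then $\theta=1$.
\end{lemma}

\begin{proof}
We first check that $\widehat P\to\hMod(\Sigma)$ is injective.
An element of the kernel has trivial image in $\widehat{\pi^+}$, by \eqref{profiniteBirman} for $(S,x_1)$.
By \eqref{braids}, it then comes from the completion of $\pi_1(S-\{x_1\})$.
So it is trivial, by \eqref{profiniteBirman} for $(S-\{x_1\},x_2)$.

Let $G=P\rtimes\langle\iota\rangle$.
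By the above, $\widehat G=\overline P\rtimes\langle\iota\rangle$.
The group $G$ is residually finite, as it is a subgroup of $\Mod(\Sigma)$, see \cite{Grossman}.
By \eqref{braids}, it is good and has virtual cohomological dimension at most three.
The same holds for its subgroups of finite index.
So Theorem \ref{primeorder} allows us to apply Lemma \ref{dense} to $\iota$.
Together with Lemma \ref{discretecentralizer}, this shows that the centralizer of $\iota$ in $\widehat G$ is
\[
\overline{L(\pi^+)}\times\langle\iota\rangle.
\]
So $\theta=L(\alpha)$ for some $\alpha$ in $\widehat{\pi^+}$, and $\alpha=\Phi L(\alpha)=\Phi(\theta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}]
Let $k$ lie in $\bC(N,x)$.
By Theorem \ref{puncture}, it suffices to show that $k$ lies in $\bK(\dN)$.

The element $\Phi L(k)$ acts as the identity on $\widehat{\pi^+}$.
By Theorem \ref{orientable}, it lies in $\bK(S-\{x_1\})$.
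By Theorem \ref{puncture}, there is a $k'$ in $\bK(\Sigma)$ with $\Phi(k')=\Phi L(k)$.
Write
\begin{equation}\label{factorization}
L(k)=k'\theta.
\end{equation}
Then $\Phi(\theta)=1$, and so $\theta$ lies in $\overline P$, by \eqref{profiniteBirman}.

The subgroups $\bK(\Sigma)$ and $\overline P$ are both normal in $\hMod(\Sigma)$.
The first injects into $\hMod(S)$, by two applications of Theorem \ref{puncture}, while the second has trivial image there.
So they intersect trivially, and $L(k)$ has only one expression as an element of $\bK(\Sigma)$ times an element of $\overline P$.
Conjugating \eqref{factorization} by $\iota$ fixes the left side, and so it fixes $\theta$.
By Lemma \ref{profinitecentralizer}, we have $\theta=1$.
So $L(k)$ lies in $\bK(\Sigma)$.

It remains to descend to $\dN$.
Let $A$ be the group of automorphisms of $\dpi$ that represent some $f$ in $\Mod(N,x)$ and restrict on $\pi_1(\Sigma)$ to a representative of $L(f)$.
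The map $A\to\Mod(N,x)$ is surjective, so $k$ has a preimage in $\widehat A$.
This preimage acts on the open normal subgroup $\widehat{\pi_1(\Sigma)}$ of $\widehat{\dpi}$ as conjugation by some $w$ in that subgroup.
By Lemma \ref{slim}, it acts as conjugation by $w$ on all of $\widehat{\dpi}$.
So $k$ lies in $\bK(\dN)$.
\end{proof}

Dividing \eqref{profiniteBirman} by the two kernels gives a Birman sequence for the congruence completions.

\begin{corollary}
Let $N$ be a nonorientable surface.
Let $\check{M}(N,x)$ be the closure of $\Mod(N,x)$ in $\Out\big(\widehat{\dpi}\big)$, and let $\check{M}(N)$ be the closure of $\Mod(N)$ in $\Out(\hpi)$.
Then the sequence
\[
1\longrightarrow\hpi\longrightarrow\check{M}(N,x)\longrightarrow\check{M}(N)\longrightarrow1
\]
is exact. \qed
\end{corollary}

\section{Real curves}\label{Section:Real}

Let $(X,\iota)$ be a real curve of genus $g\geq2$ with $s$ ovals, and let $r=g+1-s$.
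The quotient $Y=X/\iota$ is compact, has $s$ boundary components, and has Euler characteristic $1-g$.
Let $S$ be its interior.
Filling in the punctures of $S$ gives a closed $2$--manifold of Euler characteristic $2-r$.
So $S$ is orientable of genus $r/2$ when the curve is dividing, and it is nonorientable of genus $r$ otherwise.

Each homeomorphism of $Y$ has exactly one orientation preserving lift to $X$.
So we may identify $\Mod(X,\iota)$ with $\Mod(S)$.

\begin{theorem}\label{real}
With this identification, $\bK(X,\iota)=\bK(S)$.
\end{theorem}

\begin{proof}
Pick a point $y$ in $S$ and let $\pi=\pi_1(S,y)$.
Choose paths from $y$ to the boundary components of $Y$, and let $u_1,\dots,u_s$ be the resulting boundary loops.
Regard $Y$ as an orbifold with mirrors along its boundary.
Its fundamental group is
\[
\Delta=\big\langle\,\pi,\ \rho_1,\dots,\rho_s\ \big|\ \rho_i^2=1,\ [\rho_i,u_i]=1\,\big\rangle,
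\]
and $\pi_1(X)$ is the orientation preserving subgroup of $\Delta$.

Let $M$ be the subgroup of $\Mod(S,y)$ that fixes every puncture and preserves the local orientations at the punctures and at $y$.
It acts on $\Delta$.
The orientation preserving lift of an element $f$ of $M$ fixes the preimages of $y$, and so it acts on $\pi_1(X)$ by the restriction of $f$.

We first show that $\bK(S)\subset\bK(X,\iota)$.
Let $k$ lie in $\bK(S)$, and let $\widetilde k$ be its preimage in $\bC(S,y)$.
The surface $S$ is punctured or nonorientable, so $\bC(S,y)=\bK(S-\{y\})$, by Theorems \ref{puncture} and \ref{independence}.
By Lemma \ref{peripheral}, the element $\widetilde k$ lies in $\overline M$.

For each $f$ in $M$ and each $i$, comparing the $i$th path with its image yields a $w_i$ in $\pi$ such that
\[
f(u_i)=w_iu_iw_i^{-1}\qquad\text{and}\qquad f(\rho_i)=w_i\rho_iw_i^{-1}.
\]
By compactness, the same equations hold for $\widetilde k$ with some $w_i$ in $\hpi$, the first in $\hpi$ and the second in $\widehat\Delta$.
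Since $\widetilde k$ is the identity on $\hpi$, the element $w_i$ commutes with $u_i$.
By Corollary \ref{cyclic}, it lies in $\overline{\langle u_i\rangle}$, and so it commutes with $\rho_i$.
So $\widetilde k$ is the identity on $\widehat\Delta$, and hence on its open subgroup $\widehat{\pi_1(X)}$.
This shows that $k$ lies in $\bK(X,\iota)$.

For the reverse inclusion, let $k$ lie in $\bK(X,\iota)$.
Suppose that $s>0$.
The map $\Delta\to\pi$ that kills the $\rho_i$ remains surjective on $\pi_1(X)$, since $\rho_1$ reverses orientation.
This surjection is induced by the projection $X\to Y$, and so it respects the outer actions of $\Mod(S)$.
It follows that $k$ acts on $\hpi$ by an inner automorphism.

Suppose that $s=0$.
Then $\Delta=\pi$, and $M\to\Mod(S)$ is surjective, as pushing $y$ around a one--sided loop reverses the local orientation.
The group $M$ also contains the point--pushing subgroup $\pi_1(X)$.
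So $k$ has a preimage in $\overline M$ that acts as the identity on $\widehat{\pi_1(X)}$.
By Lemma \ref{slim}, this preimage is the identity on $\hpi$.
In either case, $k$ lies in $\bK(S)$.
\end{proof}

\begin{corollary}
The group $\bK(X,\iota)$ depends only on $r$ and on whether the curve is dividing.
It is trivial if $r\leq3$, and also if the curve is dividing and $r=4$.
\end{corollary}

\begin{proof}
The first statement follows from Theorems \ref{puncture}, \ref{independence}, and \ref{real}.
If the curve is not dividing and $r\leq3$, then $\bK(S)=1$ by Theorem \ref{main}.
If it is dividing and $r\leq4$, then $S$ is a punctured orientable surface of genus at most two, and $\bK(S)=1$ by \cite{DDH,Asada,BoggiOpen}.
\end{proof}

\end{document}
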